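\documentclass[12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OD}{\mathcal{O}(D)}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}

\title{Labyrinths of flat balls in pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Charpentier and Kosi\'nski on
holomorphically convex labyrinths in pseudoconvex domains of $\C^N$. The
labyrinth is defined by an explicit formula, from a lattice and a sum of squared
moduli of holomorphic functions. The proof needs only Taylor's formula and
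Runge's theorem in one variable. It also gives more: the components of the
labyrinth are round balls in real affine hyperplanes, whether or not the domain
is Runge.
\end{abstract}

\maketitle

\section{Introduction}

Charpentier and Kosi\'nski proved that every pseudoconvex domain $D\subset\C^N$
carries a holomorphically convex labyrinth with holomorphically contractible
components \cite[Theorem 1.1]{CK}. By a \emph{labyrinth} we mean a subset of $D$
that meets every path of finite length leaving all compact subsets of $D$. Such
sets were introduced by Globevnik in the ball \cite{Glob1}, and he carried them
over to pseudoconvex domains by a proper holomorphic map into a Euclidean space
\cite{Glob2}. Alarc\'on, Globevnik and L\'opez \cite{AGL} found a simpler
labyrinth in the ball, made of balls tangent to concentric spheres. Pulling a
labyrinth back by a holomorphic map gives no control on the shape of its
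components, and this was the obstacle raised by Alarc\'on and Forstneri\v{c} in
\cite[Remark 1]{AF1}.

The proof in \cite{CK} removes the obstacle by adapting \cite{AGL} near a
strictly convex boundary point, transferring the result to strictly pseudoconvex
domains with the exposing theorem of Diederich, Forn{\ae}ss and Wold \cite{DFW},
and combining the local labyrinths over a covering of the boundary. We know of
no other proof. The later construction on Stein manifolds
\cite[Lemma 3.2]{AF2} uses the theorem of \cite{CK} as an ingredient.

The purpose of this note is to give a direct construction that needs none of
these steps. Let us call a closed Euclidean ball of positive radius in a real
affine hyperplane of $\C^N$ a \emph{flat ball}. It has real dimension $2N-1$.

\begin{thm}\label{main}
Let $D$ be a domain in $\C^N$, exhausted by nonempty open sets
$D_1\Subset D_2\Subset\cdots$ whose closures are $\OD$-convex, and let
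$M_1,M_2,\ldots$ be positive numbers. There exist compact sets
$\Gamma_n\subset D_{n+1}\setminus\overline D_n$ such that, for every $n$:
\begin{enumerate}[\rm (a)]
\item $\Gamma_n$ is a finite union of pairwise disjoint flat balls;
\item $\overline D_n\cup\Gamma_n\cup\cdots\cup\Gamma_m$ is $\OD$-convex for all
$m\geq n$;
\item every continuous path from $\partial D_n$ to $\partial D_{n+1}$ that
misses $\Gamma_n$ is longer than $M_n$.
\end{enumerate}
\end{thm}

This contains \cite[Theorem 1.1]{CK}, where the $D_n$ are also assumed strictly
pseudoconvex. Indeed, a flat ball with centre $p$ is holomorphically contracted
by the maps $z\mapsto p+t(z-p)$, $0\leq t\leq1$. (As in the abstract and
Lemma 2.4 of \cite{CK}, contractibility is a property of each component.) For
Runge domains it is further shown in \cite{CK} that the components can be taken
to be images of $(2N-1)$-dimensional convex bodies under automorphisms of
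$\C^N$. By (a), this holds here with the identity automorphism, and without the
Runge hypothesis. With $M_n=n$, the set $\bigcup_n\Gamma_n$ is a labyrinth in
$D$.

The proof has three steps. We first separate $\overline D_n$ from
$\partial D_{n+1}$ by a function $\rho=\|F\|^2$ with $F$ holomorphic. We then
take for walls small pieces of level sets of the \emph{affine} Taylor
polynomials of $\rho$ at lattice points. Finally we add the walls to
$\overline D_n$ one at a time by Kallin's lemma.

Several ideas are borrowed. The use of the spheres in the target of a
holomorphic map comes from \cite{Glob2}, and shifted periodic patterns appear in
\cite{Glob1}. The arrangement of the walls is that of \cite{AGL}: a fixed number
of sparse families are placed on successive levels, and the size of a wall is
about the square root of the gap between levels. Repeated use of Kallin's lemma
is also how holomorphic convexity is obtained in \cite{CK}. What we add is that
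the walls need not be pulled back by $F$. They can be drawn flat in $\C^N$, with
$F$ serving to separate them, since the error is of second order and is absorbed
by the gap between levels.

\section{Proof of Theorem \ref{main}}

We write $\OD$ for the algebra of holomorphic functions on $D$, $\|\cdot\|$ for
the Euclidean norm, $\langle\cdot,\cdot\rangle$ for the Hermitian product
(linear in the first variable), and $\overline B(q,r)$ for the closed ball of
$\C^N$ with centre $q$ and radius $r$. A compact set $K\subset D$ is
\emph{$\OD$-convex} if for each $x\in D\setminus K$ some $f\in\OD$ satisfies
$|f(x)|>\max_K|f|$. Compact convex subsets of $D$ have this property, as one
sees by taking exponentials of complex linear forms.

We say that two compact sets $K,L\subset D$ are \emph{separated} if
$\max_K\re g<\min_L\re g$ for some $g\in\OD$. Separated sets are disjoint. The
following is the simplest case of Kallin's lemma (see
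\cite[Theorem 1.6.19]{Stout}), and we include its standard proof.

\begin{lemma}\label{kallin}
The union of two separated $\OD$-convex compact sets is $\OD$-convex.
\end{lemma}

\begin{proof}
Let $g$ separate $K$ and $L$, and let $x\in D\setminus(K\cup L)$. Choose a
vertical line in $\C$ that lies strictly between $g(K)$ and $g(L)$ and misses
$g(x)$. By symmetry we may suppose that $g(x)$ is on the same side as $g(K)$.
Take $f\in\OD$ with $f(x)=1>\max_K|f|$. Runge's theorem, applied to two closed
rectangles on opposite sides of the line, gives polynomials $P_\nu$ tending
uniformly to $1$ on $g(K)\cup\{g(x)\}$ and to $0$ on $g(L)$. For large $\nu$,
the modulus of $f\cdot(P_\nu\circ g)$ at $x$ exceeds its maximum on $K\cup L$.
\end{proof}

In the next two lemmas, $K$ is a nonempty $\OD$-convex compact set and $\Omega$
is an open set with $K\subset\Omega\Subset D$. The first step is to choose the
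function $\rho$.

\begin{lemma}\label{rho}
There are a holomorphic map $F$ from $D$ to some $\C^{N+k}$ and a number $a$
such that $\|F(z)-F(w)\|\geq\|z-w\|$ for all $z,w\in D$, and $\rho:=\|F\|^2$
satisfies
\[
\rho\leq a\ \text{ on }K,\qquad \rho>a+1\ \text{ on }\partial\Omega .
\]
\end{lemma}

\begin{proof}
Since $K$ is $\OD$-convex and $\partial\Omega$ is a compact subset of
$D\setminus K$, there are $f_1,\ldots,f_k\in\OD$ such that $\max_i|f_i|$ is less
than $1$ on $K$ and greater than $1$ on $\partial\Omega$. Put
$a=k+\max_{z\in K}\|z\|^2$ and $F(z)=(z,f_1(z)^\nu,\ldots,f_k(z)^\nu)$, with
$\nu$ a large integer.
\end{proof}

The second step is the construction of the walls.

\begin{lemma}\label{walls}
For every $M>0$ there are flat balls $T_1,\ldots,T_s\subset\Omega$ such that:
\begin{enumerate}[\rm (i)]
\item each $T_i$ is separated from $K\cup T_1\cup\cdots\cup T_{i-1}$;
\item every continuous path from $K$ to $\partial\Omega$ that misses
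$T_1\cup\cdots\cup T_s$ is longer than $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $F$, $\rho$ and $a$ from Lemma \ref{rho}. The set
$S=\{z\in\overline\Omega:\rho(z)\leq a+1\}$ is a compact subset of $\Omega$. For
$q\in\Omega$ put
\[
\ell_q(z)=\rho(q)+d\rho_q(z-q),\qquad h_q(z)=\rho(z)-\|F(z)-F(q)\|^2 .
\]
The function $\ell_q$ is real affine. The function $h_q$ is the real part of
$2\langle F,F(q)\rangle-\|F(q)\|^2\in\OD$. The first derivatives of $F$ and the
second derivatives of $\rho$ are bounded on $\overline\Omega$. Hence there is an
integer $C\geq1$ such that, on every ball $\overline B(q,r)\subset\Omega$ with
$r>0$,
\begin{equation}\label{taylor}
|\rho-\ell_q|<C^2r^2\qquad\text{and}\qquad\|F-F(q)\|^2<C^2r^2 .
\end{equation}

Put $A=2N(2C+1)$ and $\mu=A^{2N}$. For a positive integer $J$ let
\[
r=\frac1{2C\sqrt{\mu J}},\qquad \eps=C^2r^2=\frac1{4\mu J}.
\]
As $J\to\infty$ we have $r\to0$ and $Jr\to\infty$, so we can fix $J$ with
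\begin{equation}\label{choice}
2r<\dist(S,\partial\Omega)\qquad\text{and}\qquad Jr/2>M .
\end{equation}

Every point of $\C^N=\R^{2N}$ is within distance $r/2$ of the lattice
$\Lambda=\frac r{2N}\Z^{2N}$. The sublattice $A\Lambda$ has $\mu$ cosets in
$\Lambda$, and distinct points of one coset are at least $(2C+1)r$ apart. List
the cosets as $\Lambda_1,\ldots,\Lambda_\mu$ and continue the list periodically,
so that $\Lambda_{j+\mu}=\Lambda_j$. For $1\leq j\leq\mu J$, and for
$q\in\Lambda_j$ with $\overline B(q,r)\subset\Omega$, define
\[
t_j=a+(4j-2)\eps,\qquad
T_{j,q}=\{z\in\overline B(q,r):\ \ell_q(z)=t_j\}.
\]
Call $T_{j,q}$ a \emph{wall} if $\ell_q-t_j$ takes both positive and negative
values on $\overline B(q,r)$. There are finitely many walls, and each is a flat
ball in $\Omega$. By \eqref{taylor},
\begin{equation}\label{level}
|\rho-t_j|<\eps\quad\text{on }T_{j,q}.
\end{equation}
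Let $T_1,\ldots,T_s$ be the walls in order of increasing $j$, those with the
same $j$ being taken in any order.

\smallskip
\emph{Proof of} (i). Fix a wall $T_{j,q}$. By \eqref{taylor} and \eqref{level},
we have $h_q>t_j-2\eps$ on $T_{j,q}$. It therefore suffices to show that
$h_q\leq t_j-2\eps$ on $K$ and on every other wall $T_{j',q'}$ with $j'\leq j$.
\begin{itemize}
\item On $K$ we have $h_q\leq\rho\leq a\leq t_j-2\eps$.
\item If $j'<j$, then $h_q\leq\rho<t_{j'}+\eps\leq t_j-3\eps$ on $T_{j',q'}$.
\item If $j'=j$, then $q$ and $q'$ are distinct points of the coset $\Lambda_j$.
For $z\in T_{j,q'}$ this gives
\[
\|F(z)-F(q)\|\geq\|z-q\|\geq(2C+1)r-r=2\sqrt\eps,
\]
and so $h_q(z)\leq\rho(z)-4\eps<t_j-3\eps$.
\end{itemize}

\smallskip
\emph{Proof of} (ii). Let $\gamma$ be a path from $K$ to $\partial\Omega$ that
misses the walls. Stopping it when it first reaches $\partial\Omega$, we may
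suppose that it lies in $\overline\Omega$. For $i=0,\ldots,J$, let $\tau_i$ be
the first time at which $\rho\circ\gamma$ equals $a+i/J$. These times exist by
Lemma \ref{rho}, they increase with $i$, and $\gamma(\tau_i)\in S$. In view of
\eqref{choice}, it is enough to show that each of the $J$ arcs
$\gamma|_{[\tau_i,\tau_{i+1}]}$ is longer than $r/2$.

Suppose that one of them is not. Choose $q\in\Lambda$ with
$\|q-\gamma(\tau_i)\|\leq r/2$. Then the arc lies in $\overline B(q,r)$, and
$\overline B(q,r)\subset\Omega$ by \eqref{choice}. By periodicity,
$q\in\Lambda_j$ for some $j$ with $i\mu<j\leq(i+1)\mu$. Since $1/J=4\mu\eps$,
this $j$ satisfies
\[
\rho(\gamma(\tau_i))=a+4i\mu\eps\leq t_j-2\eps,\qquad
\rho(\gamma(\tau_{i+1}))=a+4(i+1)\mu\eps\geq t_j+2\eps .
\]
Now \eqref{taylor} yields
$\ell_q(\gamma(\tau_i))<t_j<\ell_q(\gamma(\tau_{i+1}))$. Thus $T_{j,q}$ is a
wall, and the arc meets it by the intermediate value theorem. This is a
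contradiction.
\end{proof}

The last step is to assemble the walls.

\begin{proof}[Proof of Theorem \ref{main}]
For each $n$, let $\Gamma_n$ be the union of the flat balls given by
Lemma \ref{walls} for $K=\overline D_n$, $\Omega=D_{n+1}$ and $M=M_n$. By (i)
these balls are disjoint from one another and from $\overline D_n$. So
$\Gamma_n\subset D_{n+1}\setminus\overline D_n$ and (a) holds. Property (c)
follows from (ii).

To prove (b), start from $\overline D_n$ and add the balls of
$\Gamma_n,\ldots,\Gamma_m$ one at a time, in order. When a ball $T$ of
$\Gamma_j$ is added, the set built so far is contained in the union of
$\overline D_j$ and the earlier balls of $\Gamma_j$. By (i) it is separated from
$T$. As $T$ is convex, Lemma \ref{kallin} shows that $\OD$-convexity is
preserved at each addition.
\end{proof}

\begin{rem}
We have read the hypothesis of \cite{CK} that $D_n$ is $\OD$-convex as a
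condition on $\overline D_n$. Nothing is lost, because for pseudoconvex $D$ the
conclusion forces this condition. Indeed, if the disjoint union
$\overline D_n\cup\Gamma_n$ is $\OD$-convex, then by the Oka--Weil theorem the
function equal to $0$ on $\overline D_n$ and to $1$ on $\Gamma_n$ is a uniform
limit of functions in $\OD$. The $\OD$-hull of $\overline D_n$ is then contained
in $\overline D_n\cup\Gamma_n$ and misses $\Gamma_n$, so it equals
$\overline D_n$.
\end{rem}

\end{document}
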